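\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\allowdisplaybreaks

\begin{document}

\title[Optimal estimates for the Bochner-Schr\"odinger operator]{Optimal spectral estimates for the Bochner-Schr\"odinger operator on manifolds of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58J50; Secondary 35P15, 81Q20}
\keywords{Bochner-Schr\"odinger operator, Landau levels, spectral gaps, degenerate magnetic field, bounded geometry}

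\begin{abstract}
We determine the rate at which the spectrum of the operator $H_p=\frac1p\Delta^{L^p\otimes E}+V$ on a manifold of bounded geometry approaches the union $\Sigma$ of the spectra of its model operators. With no non-degeneracy assumption on the curvature of $L$, the two sets lie within $O(p^{-1/3})$ of each other at bounded energies. If $V$ is scalar or the curvature is uniformly non-degenerate, the spectrum lies within $O(p^{-1/2})$ of $\Sigma$. All these exponents are optimal. In the non-degenerate case we also locate every edge of a spectral gap arising from a gap of $\Sigma$ up to $O(p^{-1})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
Throughout, $(X,g)$ is a connected $d$-dimensional Riemannian manifold without boundary, $L$ and $E$ are Hermitian bundles over $X$ of ranks $1$ and $r$ with Hermitian connections, and $V$ is a self-adjoint endomorphism of $E$. These data have bounded geometry: the injectivity radius is positive, and $R^{TX}$, $R^L$, $R^E$, $V$ are bounded together with all their covariant derivatives. We write $\nabla$ for all induced connections. The Bochner-Schr\"odinger operator
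\[
H_p=\frac1p\Delta^{L^p\otimes E}+V,\qquad \Delta^{L^p\otimes E}=\nabla^*\nabla,\qquad p\in\NN,
\]
is essentially self-adjoint on $C_c^\infty(X,L^p\otimes E)$, and $\sigma(H_p)$ denotes its spectrum. We call $V$ \emph{scalar} if it is a real function times the identity.

The magnetic field is the closed $2$-form $\mathbf B=iR^L$. Define $B_x\in\operatorname{End}(T_xX)$ by $\mathbf B_x(u,v)=g(B_xu,v)$, and put $n=\lfloor d/2\rfloor$. There is an orthonormal basis of $T_xX$ such that
\begin{equation}\label{e:basis}
B_xe_{2j-1}=a_j(x)e_{2j},\qquad B_xe_{2j}=-a_j(x)e_{2j-1},\qquad j=1,\dots,n,
\end{equation}
and $B_xe_d=0$ if $d$ is odd. Here $a_1\geq\dots\geq a_n\geq0$ are bounded continuous functions. We say that $\mathbf B$ is \emph{uniformly non-degenerate} if
\begin{equation}\label{e:ND}
d=2n\quad\text{and}\quad \inf_X a_n>0.
\end{equation}
This condition is assumed only where it is stated.

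Let $V_1(x)\leq\dots\leq V_r(x)$ be the eigenvalues of $V(x)$. Set $\tau=\sum_ja_j$ and
\[
\Lambda_{\mathbf k,\mu}(x)=\sum_{j=1}^n(2k_j+1)a_j(x)+V_\mu(x),\qquad \Lambda_0(x)=\tau(x)+V_1(x),
\]
for $\mathbf k\in\ZZ_+^n$ and $1\leq\mu\leq r$. Freezing the metric, the field and the potential at $x$ gives the model operator on $T_xX$. Its spectrum $\Sigma_x$ is the set of all $\Lambda_{\mathbf k,\mu}(x)$ if $B_x$ is invertible, and is $[\Lambda_0(x),\infty)$ otherwise. We put
\[
\Sigma=\overline{\bigcup_{x\in X}\Sigma_x},\qquad \Lambda_*=\min\Sigma=\inf_{x\in X}\Lambda_0(x).
\]

\subsection{Location of the spectrum}
For $K\geq1$, we compare $\sigma(H_p)$ with $\Sigma$ by means of
\begin{align*}
\delta_p^+(K)&=\sup\{\dist(\lambda,\Sigma):\lambda\in\sigma(H_p),\ \lambda\leq K\},\\
\delta_p^-(K)&=\sup\{\dist(\lambda,\sigma(H_p)):\lambda\in\Sigma,\ \lambda\leq K\},
\end{align*}
with the convention $\sup\emptyset=0$.

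\begin{thm}\label{t:main}
The following estimates hold for all $p\in\NN$ and $K\geq1$.
\begin{enumerate}
\item For arbitrary $\mathbf B$ and $V$, we have $\delta_p^\pm(K)\leq C_Kp^{-1/3}$.
\item For arbitrary $\mathbf B$ and scalar $V$, we have $\delta_p^+(K)\leq C_Kp^{-1/2}$.
\item Under \eqref{e:ND}, for arbitrary $V$, we have $\delta_p^\pm(K)\leq CK^{3/2}p^{-1/2}$, with $C$ independent of $K$.
\end{enumerate}
\end{thm}

None of the powers of $p$ can be improved, nor can the power of $K$, and (2) does not extend to $\delta^-_p$.

\begin{thm}\label{t:sharp}
Each of the following situations occurs on a torus, with some $c>0$ and, in (2)--(5), for all large $p$.
\begin{enumerate}
\item \eqref{e:ND} holds, $V=0$, and $\liminf_{p\to\infty}p^{1/2}\delta^+_p(K)\geq cK^{3/2}$ for all large $K$.
\item \eqref{e:ND} holds and $\delta_p^-(2)\geq cp^{-1/2}$.
\item $V=0$ and $\inf\sigma(H_p)\leq\Lambda_*-cp^{-1/2}$.
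\item $r=2$ and $\inf\sigma(H_p)\leq\Lambda_*-cp^{-1/3}$.
\item $V=0$ and $\inf\sigma(H_p)\geq\Lambda_*+cp^{-1/3}$.
\end{enumerate}
In (1), (3) and (5), $E$ is the trivial line bundle.
\end{thm}

Part (5) is due to Montgomery \cite{Mon} and is listed for completeness.

Under \eqref{e:ND}, Kordyukov \cite[Theorem 1.4]{K} proved that the spectrum in $[0,K]$ lies within $O(p^{-1/4})$ of $\Sigma$, extending the almost K\"ahler result of Faure and Tsujii \cite{FT}. He also suggested that this should remain true for degenerate fields. Charles \cite[Theorem 1.2]{C2} obtained $\delta_p^\pm(K)\leq C_Kp^{-1/2}$ for compact $X$ and non-degenerate $\mathbf B$. Thus what is new in Theorem~\ref{t:main}(3) is the non-compact setting, the uniformity in the energy, and the optimality.

For general fields, the closest results are those of Helffer and Mohamed \cite[Theorems 2.2 and 3.1]{HM}; see also \cite{HK}. They concern the magnetic Laplacian $(ih\,d+\mathbf A)^*(ih\,d+\mathbf A)$, which is $hH_p$ with $h=1/p$, $V=0$ and trivial bundles. They give the lower bound $h\inf\tau-Ch^{5/4}$, and approximate eigenfunctions with error $O(h^{4/3})$, locally uniformly where $\mathbf B$ has constant rank. Theorems~\ref{t:main}(2) and~\ref{t:sharp}(3) show that the optimal general remainder in the lower bound for $hH_p$ is $h^{3/2}$. Finer expansions are known under constant rank and well assumptions; see \cite{Mor}.

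\subsection{Asymptotic behavior of the gap edges}
Assume \eqref{e:ND}. Then $\Sigma$ is a locally finite union of closed intervals, and we can identify the term of order $p^{-1/2}$.

Fix $x\in X$, and let $Z^j$ be the coordinates on $T_xX$ in the basis \eqref{e:basis}. On $\mathcal F=L^2(\RR^n_s)$ consider the operators
\[
R^{2j-1}=a_j(x)^{-1/2}s_j,\qquad R^{2j}=-ia_j(x)^{-1/2}\partial_{s_j}.
\]
For a polynomial $q$ on $T_xX$ with values in $\operatorname{End}(E_x)$, let $\Op(q)$ be its Weyl quantization on $\mathcal F\otimes E_x$: substitute $R^j$ for $Z^j$ and symmetrize. By the Stone--von Neumann theorem, we get a unitarily equivalent quantization from any basis and any irreducible Schr\"odinger representation of the relations $[R^j,R^k]=-i\omega^{jk}$, where $(\omega^{jk})$ is the inverse of the matrix $(\omega_{jk})$ of $\mathbf B_x$. Define
\begin{equation}\label{e:HC}
\mathcal H_x=\Op\big(|B_xZ|^2+V(x)\big),\qquad
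\mathcal C_x=\Op\Big(\tfrac23(\nabla_Z\mathbf B)(Z,B_xZ)+\nabla_ZV\Big).
\end{equation}
The operator $\mathcal H_x$ is a harmonic oscillator with eigenvalues $\Lambda_{\mathbf k,\mu}(x)$.

An \emph{edge} is a pair $(\beta,\epsilon)$ with $\beta\in\Sigma$ and $\epsilon=\pm1$ such that, for some $\eta>0$, we have $\beta+\epsilon s\notin\Sigma$ for $0<s\leq2\eta$. Fix such an $\eta$. For large $p$, the set $\sigma(H_p)\cap[\beta-\eta,\beta+\eta]$ is non-empty by Theorem~\ref{t:main}. Let $\beta_p$ be its largest point if $\epsilon=1$, and its smallest point if $\epsilon=-1$. Let $\Pi_{x,\eta}$ be the spectral projection of $\mathcal H_x$ for $[\beta-\eta,\beta+\eta]$; it has finite rank.

\begin{thm}\label{t:edge}
Assume \eqref{e:ND}. For every edge $(\beta,\epsilon)$,
\[
\beta_p=\beta+\epsilon m_p+O(p^{-1}),\qquad p\to\infty,
\]
where
\[
m_p=\sup\big\{\epsilon\langle(\mathcal H_x-\beta+p^{-1/2}\mathcal C_x)f,f\rangle: x\in X,\ f\in\ran\Pi_{x,\eta},\ \|f\|=1\big\}.
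\]
\end{thm}

Denote by $\Sigma^{\rm ev}$ and $\Sigma^{\rm odd}$ the closures of the sets of all $\Lambda_{\mathbf k,\mu}(x)$ with $|\mathbf k|$ even and odd, respectively.

\begin{cor}\label{c:edge}
Put $\gamma_\eta=\sup_x\|\Pi_{x,\eta}\mathcal C_x\Pi_{x,\eta}\|$ and $\gamma=\lim_{\eta\to0}\gamma_\eta$. Then
\[
\beta_p=\beta+\epsilon\gamma p^{-1/2}+o(p^{-1/2}).
\]
If $\beta\notin\Sigma^{\rm ev}\cap\Sigma^{\rm odd}$, then $\beta_p=\beta+O(p^{-1})$. In particular, $\delta_p^+(K)=O(p^{-1})$ whenever \eqref{e:ND} holds, $V$ is scalar and $a_1\equiv\dots\equiv a_n$.
\end{cor}

The last condition is automatic on a surface, and the sphere \cite[Example 1.5]{K} shows that $O(p^{-1})$ is then optimal. Bounds of order $p^{-1}$ were known for the lowest cluster of the renormalized Bochner Laplacian \cite{GU,KMM}. Faure \cite[Theorem 1.7]{F} recently proved them for each Landau level for a class of compatible metrics on cotangent bundles. Parity cancellations of this kind appear in \cite{MM} and in the work of Charles \cite{C1}. He introduced the parity condition for constant $a_j$ on compact manifolds and remarked that half-integer powers seem unavoidable without it. Theorem~\ref{t:sharp}(1) confirms this at the level of the spectrum.

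In Section~\ref{s:ND}, we prove Theorem~\ref{t:main}(3). Section~\ref{s:edge} contains the proofs of Theorem~\ref{t:edge} and its corollary. Degenerate fields are treated in Section~\ref{s:deg}, and the examples of Theorem~\ref{t:sharp} are constructed in Section~\ref{s:ex}. From now on we write
\[
t=p^{-1/2}.
\]
Constants are independent of $p$ and of the base points of the charts.

\section{The non-degenerate case}\label{s:ND}
The aim of this section is Theorem~\ref{t:main}(3). We localize at a scale independent of $p$, and then compare $H_p$ with the direct integral of the operators $\mathcal H_x$.

\subsection{Localization}
Condition \eqref{e:ND} is not used in this subsection. Put $\|u\|_m^2=\sum_{\ell\leq m}\|(t\nabla)^\ell u\|^2$. By bounded geometry, for every small $\rho>0$ there are real functions $\chi_\alpha\in C_c^\infty(B(x_\alpha,\rho))$ with $\sum_\alpha\chi_\alpha^2=1$ and $|\nabla^k\chi_\alpha|\leq C_k\rho^{-k}$, such that the multiplicity of the cover is bounded independently of $\rho$. We will use the IMS formula
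\begin{equation}\label{e:IMS}
\langle H_pu,u\rangle=\sum_\alpha\langle H_p\chi_\alpha u,\chi_\alpha u\rangle-t^2\sum_\alpha\big\||d\chi_\alpha|u\big\|^2.
\end{equation}

\begin{lem}\label{l:loc}
Fix $\rho$. Let $\lambda\in\sigma(H_p)$ and $M=1+|\lambda|$. There are smooth sections $v_\alpha$, compactly supported in $B(x_\alpha,\rho)$, such that
\begin{gather*}
\sum_\alpha\|v_\alpha\|^2=1,\qquad \sum_\alpha\|v_\alpha\|_m^2\leq C_mM^m,\\
\sum_\alpha\|(H_p-\lambda)v_\alpha\|^2\leq CMt^2,\qquad
\Big|\sum_\alpha\langle(H_p-\lambda)v_\alpha,v_\alpha\rangle\Big|\leq Ct^2.
\end{gather*}
The constants do not depend on $\lambda$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the spectral subspace of $H_p$ for $[-M,M]$. By elliptic regularity, it lies in every Sobolev space. We claim that
\begin{equation}\label{e:sob}
\|u\|_m\leq C_mM^{m/2}\|u\|,\qquad u\in\mathcal E.
\end{equation}
The curvature of $L^p\otimes E$ and its derivatives are $O(t^{-2})$. Hence the Ricci identity gives $\|[t^2\nabla^*\nabla,(t\nabla)^m]u\|\leq C\|u\|_m$, and
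\[
\|(t\nabla)^{m+1}u\|^2=\langle t^2\nabla^*\nabla(t\nabla)^mu,(t\nabla)^mu\rangle\leq\|H_pu\|_m\|u\|_m+C\|u\|_m^2.
\]
Since $H_pu\in\mathcal E$ and $\|H_pu\|\leq M\|u\|$, \eqref{e:sob} follows by induction on $m$.

Now take a unit vector $u$ in the spectral subspace for $[\lambda-t^2,\lambda+t^2]$, and put $v_\alpha=\chi_\alpha u$. The assertions follow from \eqref{e:sob}, \eqref{e:IMS} and the bound $\sum_\alpha\|[H_p,\chi_\alpha]u\|^2\leq Ct^2\|u\|_1^2$.
\end{proof}

\subsection{The operator in Darboux coordinates}\label{s:darboux}
Assume \eqref{e:ND}. By Moser's argument, there is $c>0$ such that every $x_0\in X$ is the center of a chart, defined on $B(0,3c)\subset\RR^{2n}$, in which $\mathbf B=\frac12\omega_{jk}dx^j\wedge dx^k$ has constant coefficients. The transition maps to normal coordinates and their inverses are bounded in every $C^k$ uniformly in $x_0$; see \cite[Section 2.2]{K}. After a uniformly bounded linear change of variables, $\omega$ is the standard symplectic matrix. We sum over repeated indices.

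Choose unitary frames in which $\nabla^L=d-i\mathbf A$ with $\mathbf A=\frac12\omega_{jk}x^jdx^k$, and $\nabla^E=d+i\theta$ with $\theta$ uniformly bounded in $C^\infty$. Multiply sections by $(\det g)^{1/4}$, so that the measure becomes $dx$. With $P_j=-it\partial_j-t^{-1}A_j$, we then have
\[
H_p=(P_j+t\theta_j)g^{jk}(P_k+t\theta_k)+V+t^2q,
\]
where $q$ is a smooth function independent of $t$. Note that $[P_j,P_k]=i\omega_{jk}$. Introduce the classical cyclotron and guiding center variables
\[
R^j=\omega^{jk}P_k,\qquad S^j=t^{-1}x^j-R^j.
\]
They satisfy
\begin{equation}\label{e:CCR}
[R^j,R^k]=-i\omega^{jk},\quad [S^j,S^k]=i\omega^{jk},\quad [R^j,S^k]=0,\quad x=t(R+S).
\end{equation}
In the variable $x/t$, these operators do not depend on $t$. So a dilation and a fixed metaplectic transformation give a unitary identification
\begin{equation}\label{e:split}
L^2(\RR^{2n})\cong\mathcal F\otimes\mathcal G,\qquad \mathcal F=\mathcal G=L^2(\RR^n),
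\end{equation}
which preserves Schwartz functions. Under it, the $R^j$ are the position and momentum operators of $\mathcal F$, and the $S^j$ are those of $\mathcal G$.

We will use finite sums $a(y)=\sum_Ia_I(y)R^I$, where $R^I$ is a product of $|I|$ of the operators $R^j$ and the $a_I$ are matrix functions. For a fixed point $y$, this is an operator on $\mathcal F\otimes\CC^r$. By $a(x)$ we mean the differential operator $\sum_Ia_I(x)R^I$, with the coefficients on the left.

Let $G(u,v)=g(Bu,Bv)$. We have $g^{jk}P_k=-(BR)^j$ and $[R^j,f(x)]=t[R^j,R^l]\partial_lf(x)$. Moving the coefficients to the left, we get
\begin{equation}\label{e:Hloc}
H_p=h_0(x)+tk_1(x)+t^2k_2(x),
\end{equation}
where $k_2$ has degree zero in $R$ and
\begin{align*}
h_0(y)&=G_{jk}(y)R^jR^k+V(y),\\
k_1(y)&=\partial_lG_{jk}(y)[R^j,R^l]R^k-2\theta_y(B_yR).
\end{align*}
Thus $h_0(y)$ is the operator $\mathcal H_y$ of \eqref{e:HC}. We also put
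\begin{equation}\label{e:h1}
\begin{split}
h_1(y)&=R^l\,\partial_lh_0(y)+k_1(y)\\
&=\partial_lG_{jk}(y)R^jR^lR^k+\partial_lV(y)R^l-2\theta_y(B_yR).
\end{split}
\end{equation}
Fix a smooth compactly supported map $\varphi:\RR^{2n}\to B(0,3c)$ which is the identity on $B(0,2c)$. We replace $h_0$ and $h_1$ by $h_0\circ\varphi$ and $h_1\circ\varphi$, keeping the notation. Then $\sigma(h_0(y))\subset\Sigma$ for every $y\in\RR^{2n}$.

\subsection{Comparison with the model operators}
The coordinates $x^j$ do not commute with $R$. We replace them by nearby operators which commute with $R$ and with each other. For this we add an auxiliary oscillator, as in the joint measurement scheme of Arthurs and Kelly \cite{AK}. This amounts to a Bargmann transform in the factor $\mathcal G$.

Let $\mathcal F'$ be a second copy of $\mathcal F$, with operators $R'^j$. On the space $\mathcal K=\CC^r\otimes\mathcal F\otimes\mathcal G\otimes\mathcal F'$ put
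\[
Y=t(R'+S),\qquad W=R-R',\qquad\text{so that}\quad Y=x-tW.
\]
Applying \eqref{e:split} to $\mathcal F'\otimes\mathcal G$, we identify $\mathcal K$ with $L^2(\RR^{2n}_y,\mathcal F\otimes\CC^r)$. Then $Y$ is multiplication by $y$, and $a(Y)=\sum_Ia_I(Y)R^I$ acts as $a(y)$ in the fiber over $y$. Let $\phi\in L^2(\RR^n)$ be the normalized standard Gaussian. Its mean position and momentum vanish.

\begin{prop}\label{p:compare}
For $v\in C_c^\infty(B(0,2c),\CC^r)$ and $U=v\otimes\phi\in\mathcal K$, we have
\begin{gather}
\|(H_pv)\otimes\phi-h_0(Y)U\|\leq Ct\|v\|_3,\label{e:comp1}\\
\big|\langle H_pv,v\rangle-\langle(h_0(Y)+th_1(Y))U,U\rangle\big|\leq Ct^2\|v\|_4^2.\label{e:comp2}
\end{gather}
\end{prop}

\begin{proof}
The commutator $[x^j,W^k]=-it\omega^{jk}$ is skew-symmetric in $j,k$. So $\xi\cdot x$ and $\xi\cdot W$ commute for every $\xi\in\RR^{2n}$, and the Weyl relations give
\[
e^{i\xi\cdot Y}=e^{i\xi\cdot x}e^{-it\xi\cdot W}.
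\]
Let $f$ be a coefficient of $h_0$ or $h_1$. It has the form $f(y)=f_\infty+\int\hat f(\xi)e^{i\xi\cdot y}d\xi$, where $\int(1+|\xi|^2)|\hat f(\xi)|d\xi\leq C$. We have $|e^{-is}-1|\leq|s|$ and $|e^{-is}-1+is|\leq s^2$. By the spectral theorem for $\xi\cdot W$, every Schwartz vector $\Phi$ therefore satisfies
\begin{gather}
\|f(Y)\Phi-f(x)\Phi\|\leq Ct\sum_j\|W^j\Phi\|,\label{e:T1}\\
\|f(Y)\Phi-f(x)\Phi+t\,\partial_lf(x)W^l\Phi\|\leq Ct^2\sum_{j,k}\|W^jW^k\Phi\|.\label{e:T2}
\end{gather}
For $\Phi=R^IU$, the right-hand sides are at most $Ct\|v\|_{|I|+1}$ and $Ct^2\|v\|_{|I|+2}$. Thus \eqref{e:comp1} follows from \eqref{e:T1} and \eqref{e:Hloc}.

Since $\langle R'^l\phi,\phi\rangle=0$, we have
\[
\langle\partial_lf(x)W^lR^IU,U\rangle=\langle\partial_lf(x)R^lR^Iv,v\rangle.
\]
So \eqref{e:T2} and \eqref{e:h1} give
\[
\langle h_0(Y)U,U\rangle=\langle h_0(x)v,v\rangle-t\langle(h_1(x)-k_1(x))v,v\rangle+O(t^2\|v\|_4^2).
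\]
By \eqref{e:T1}, $\langle h_1(Y)U,U\rangle=\langle h_1(x)v,v\rangle+O(t\|v\|_4^2)$. Together with \eqref{e:Hloc}, these two relations prove \eqref{e:comp2}.
\end{proof}

The converse comparison is provided by sections concentrated at $x_0$.

\begin{lem}\label{l:peak}
Let $M\geq1$, $|\lambda|\leq M$, and let $f$ be a unit vector in the spectral subspace of $h_0(0)$ for $[-M,M]$. There is $v\in C_c^\infty(B(0,2c),\CC^r)$ such that
\begin{equation}\label{e:peak1}
\big|\|v\|-1\big|\leq CtM^{1/2},\qquad \|(H_p-\lambda)v\|\leq\|(h_0(0)-\lambda)f\|+CtM^{3/2},
\end{equation}
with $C$ independent of $M$. Moreover, for fixed $M$, $\|v\|=1+O(t^2)$ and
\begin{equation}\label{e:peak2}
\langle(H_p-\lambda)v,v\rangle=\langle(h_0(0)-\lambda+th_1(0))f,f\rangle+O(t^2).
\end{equation}
\end{lem}

\begin{proof}
Let $w=f\otimes\phi$, where now $\phi\in\mathcal G$. Put $v=\chi w$, with a fixed $\chi\in C_c^\infty(B(0,2c))$ equal to $1$ near $0$. Writing $R^j$ in terms of the creation and annihilation operators of $h_0(0)$, we get $\|R^If\|\leq CM^{|I|/2}$. Since $x=t(R+S)$, it follows that
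\[
\big\||x|^kR^Iw\big\|\leq Ct^kM^{(k+|I|)/2}.
\]
In particular, $\|v-w\|\leq Ct^kM^{k/2}$ for $k=1,2$. The operator $H_p\chi$ has the form \eqref{e:Hloc}, with compactly supported coefficients which agree with those of $H_p$ near $0$. Taylor's formula for these coefficients at $0$ gives $\|H_pv-h_0(0)w\|\leq CtM^{3/2}$, which proves \eqref{e:peak1}. Taking one more term, we get for fixed $M$
\[
H_pv=h_0(0)w+th_1(0)w+t\,\partial_lh_0(0)S^lw+O(t^2).
\]
This implies \eqref{e:peak2}, because $\langle S^l\phi,\phi\rangle=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(3)}
Fix $\rho$ so small that each ball $B(x_\alpha,\rho)$ lies in the part $B(0,2c)$ of the Darboux chart centered at $x_\alpha$. Let $\lambda\in\sigma(H_p)$ and $M=1+|\lambda|$. Take $v_\alpha$ from Lemma~\ref{l:loc} and put $U_\alpha=v_\alpha\otimes\phi$. The spectral theorem in each fiber and \eqref{e:comp1} give
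\begin{equation}\label{e:key}
\dist(\lambda,\Sigma)\|v_\alpha\|\leq\|(h_0(Y)-\lambda)U_\alpha\|\leq\|(H_p-\lambda)v_\alpha\|+Ct\|v_\alpha\|_3.
\end{equation}
Squaring and summing over $\alpha$, we obtain $\dist(\lambda,\Sigma)\leq CtM^{3/2}$.

Conversely, let $\lambda\in\Sigma_{x_0}$ and $M=1+|\lambda|$. Apply Lemma~\ref{l:peak} to an eigenvector of $h_0(0)$ with eigenvalue $\lambda$. If $tM^{1/2}$ is less than a small constant $c_1$, we get $\dist(\lambda,\sigma(H_p))\leq CtM^{3/2}$. In particular, $\inf\sigma(H_p)$ is bounded in $p$. If $tM^{1/2}\geq c_1$, we therefore have $\dist(\lambda,\sigma(H_p))\leq CM\leq C'tM^{3/2}$. Since $\Sigma$ and $\sigma(H_p)$ are bounded below by $-\sup|V|$, the proof is complete. \qed

\section{Gap edges}\label{s:edge}
Here we prove Theorem~\ref{t:edge} and Corollary~\ref{c:edge}. We keep assumption \eqref{e:ND} and the notation of Section~\ref{s:ND}.

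\subsection{Computation of the first order term}
The operator $h_1(y)$ depends on the chart, but only through a commutator.

\begin{lem}\label{l:comm}
Let $\Gamma$ be the Christoffel symbol of $g$ in a chart where $\mathbf B$ has constant coefficients. At a point $y$ of the chart, put $s(Z)=\frac13\mathbf B(\Gamma(Z,Z),Z)-\theta(Z)$. Then the operator \eqref{e:h1} satisfies
\[
h_1(y)=\mathcal C_y+i[\Op(s),\mathcal H_y].
\]
\end{lem}

\begin{proof}
Since $G_{jk}$ is symmetric, the cubic term in \eqref{e:h1} is Weyl ordered. So
\[
h_1(y)=\Op\big((\partial_ZG)(Z,Z)+\partial_ZV-2\theta(BZ)\big).
\]
Put $T=(\nabla_Z\mathbf B)(Z,BZ)$ and $N=G(\Gamma(Z,Z),Z)=\mathbf B(\Gamma(Z,Z),BZ)$. We have $(\nabla_ZG)(Z,Z)=2g((\nabla_ZB)Z,BZ)=2T$, and hence
\[
(\partial_ZG)(Z,Z)=2T+2N.
\]
Since $\mathbf B$ has constant coefficients, $T=-N+\mathbf B(\Gamma(Z,BZ),Z)$. Therefore the derivative of the polynomial $s$ along the linear vector field $BZ$ is
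\[
\dot s=\tfrac13\big(2\mathbf B(\Gamma(Z,BZ),Z)+N\big)-\theta(BZ)=\tfrac23T+N-\theta(BZ).
\]
By \eqref{e:CCR}, $[G_{jk}R^jR^k,R^l]=2i(BR)^l$. It follows that
\[
i[\Op(s),\mathcal H_y]=\Op\big(2\dot s-i[\theta(Z),V]\big).
\]
Adding $\mathcal C_y=\Op\big(\frac23T+\partial_ZV+i[\theta(Z),V]\big)$, we obtain $h_1(y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:edge}}
We first show that
\begin{equation}\label{e:mp}
0\leq\gamma t\leq m_p\leq\gamma_\eta t.
\end{equation}
Here $\gamma_\eta$ is finite and non-decreasing in $\eta$. The upper bound holds because $\epsilon(\mathcal H_x-\beta)\leq0$ on $\ran\Pi_{x,\eta}$. The parity operator $f(s)\mapsto f(-s)$ commutes with $\mathcal H_x$ and anticommutes with $\mathcal C_x$. So the spectrum of $\Pi_{x,\eta'}\mathcal C_x\Pi_{x,\eta'}$ is symmetric about $0$. Testing on $\ran\Pi_{x,\eta'}$ with $0<\eta'\leq\eta$, we get $m_p\geq\gamma_{\eta'}t-\eta'$. Letting $\eta'\to0$ gives the lower bound.

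In a Darboux chart, let $\Pi=\Pi(y)$ be the spectral projection of $h_0(y)$ for $[\beta-\eta,\beta+\eta]$. The self-adjoint operator $Q=\Pi\Op(s)\Pi$ is uniformly bounded, and Lemma~\ref{l:comm} gives
\begin{equation}\label{e:conj}
\Pi(h_0+th_1)\Pi=e^{itQ}\,\Pi(\mathcal H+t\mathcal C)\Pi\,e^{-itQ}+O(t^2).
\end{equation}
Put $e_p=\epsilon(\beta_p-\beta)$. We must show that $e_p=m_p+O(t^2)$.

\emph{Upper bound.} Since $m_p\geq0$, we may assume that $e_p>0$. Then $e_p=\dist(\beta_p,\Sigma)\leq Ct$ by Theorem~\ref{t:main}(3). Take $v_\alpha$ from Lemma~\ref{l:loc} with $\lambda=\beta_p$. Put $U_\alpha=v_\alpha\otimes\phi$ and $d_\alpha=\|(h_0(Y)-\beta)U_\alpha\|$. By \eqref{e:key},
\[
\sum_\alpha d_\alpha^2\leq Ct^2.
\]
Write $U_\alpha=U'+U''$ with $U'=\Pi(Y)U_\alpha$. Then $\|U''\|\leq d_\alpha/\eta$, and hence
\[
|\langle(h_0(Y)-\beta)U'',U''\rangle|\leq d_\alpha^2/\eta.
\]
Both $\|h_1(Y)U_\alpha\|$ and $\|h_1(Y)U'\|$ are at most $C\|v_\alpha\|_3$. Since $h_1(y)$ is symmetric, this gives
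\[
|\langle h_1(Y)U_\alpha,U_\alpha\rangle-\langle h_1(Y)U',U'\rangle|\leq Cd_\alpha\|v_\alpha\|_3.
\]
Finally, \eqref{e:conj} in each fiber shows that
\[
\epsilon\langle(h_0(Y)-\beta+th_1(Y))U',U'\rangle\leq(m_p+Ct^2)\|v_\alpha\|^2.
\]
Inserting these three bounds into \eqref{e:comp2}, we get
\[
\epsilon\langle(H_p-\beta)v_\alpha,v_\alpha\rangle\leq m_p\|v_\alpha\|^2+Cd_\alpha^2+Ct^2\|v_\alpha\|_4^2.
\]
Summing over $\alpha$ and using Lemma~\ref{l:loc}, we conclude that $e_p\leq m_p+Ct^2$.

\emph{Lower bound.} Choose $x_0$ at which the supremum defining $m_p$ is attained up to $t^2$, and use the chart centered there. By \eqref{e:conj}, the operator $\epsilon\Pi(h_0(0)-\beta+th_1(0))\Pi$ on $\ran\Pi(0)$ has a unit eigenvector $f$ with eigenvalue $m_p+O(t^2)$. This eigenvalue is $O(t)$ by \eqref{e:mp}, so the eigenvalue equation gives $\|(h_0(0)-\beta)f\|\leq Ct$. After normalization, Lemma~\ref{l:peak} provides a unit section $v$ with
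\[
\|(H_p-\beta)v\|\leq Ct,\qquad \epsilon\langle(H_p-\beta)v,v\rangle=m_p+O(t^2).
\]
We now argue as in Temple's inequality. The function
\[
F(\lambda)=\epsilon(\lambda-\beta)-2\eta^{-1}(\lambda-\beta)^2
\]
is at most $-\eta\leq e_p$ for $|\lambda-\beta|>\eta$. Hence $F\leq e_p$ on all of $\sigma(H_p)$, and
\[
e_p\geq\langle F(H_p)v,v\rangle\geq m_p-Ct^2.
\]
This proves the theorem. \qed

\subsection{Proof of Corollary~\ref{c:edge}}
By Theorem~\ref{t:main}(3), two admissible values of $\eta$ give the same $\beta_p$ for large $p$. So the first assertion follows from Theorem~\ref{t:edge} and \eqref{e:mp} on letting $\eta\to0$.

If $\beta\notin\Sigma^{\rm ev}\cap\Sigma^{\rm odd}$ and $\eta$ is small, all vectors of $\ran\Pi_{x,\eta}$ have the same parity. Then $\gamma_\eta=0$, and so $m_p=0$.

Finally, let $V$ be scalar and $a_1\equiv\dots\equiv a_n$. The closure of the range of $\Lambda_{\mathbf k,\mu}$ is an interval which depends only on $|\mathbf k|$, and both its endpoints increase strictly with $|\mathbf k|$. An edge with $\epsilon=1$ is the right endpoint of every such interval containing it, so there is only one such interval. The case $\epsilon=-1$ is similar. Thus $\beta_p=\beta+O(p^{-1})$ at every edge. By Theorem~\ref{t:main}(3), the part of $\sigma(H_p)\setminus\Sigma$ below $K$ lies within $O(t)$ of finitely many edges. Hence $\delta_p^+(K)=O(p^{-1})$. \qed

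\section{The degenerate case}\label{s:deg}
In this section we prove parts (1) and (2) of Theorem~\ref{t:main}.

\subsection{Reduction to three estimates}
We will deduce them from the following propositions.

\begin{prop}\label{p:lower}
We have $\inf\sigma(H_p)\geq\Lambda_*-Ct^{2/3}$. If $V$ is scalar, then $\inf\sigma(H_p)\geq\Lambda_*-Ct$.
\end{prop}

\begin{prop}\label{p:modes}
For every $\mathbf k\in\ZZ_+^n$ there is $C$ such that
\[
\dist(\Lambda_{\mathbf k,\mu}(x_0),\sigma(H_p))\leq Ct^{2/3}
\]
for all $x_0\in X$ and all $\mu$.
\end{prop}

\begin{prop}\label{p:WKB}
Suppose that $\mathbf B$ has constant rank less than $d$, and put $\Lambda^*=\sup_x\Lambda_0(x)$. Then $\dist(\lambda,\sigma(H_p))\leq C_Kt$ for $\Lambda^*\leq\lambda\leq K$.
\end{prop}

In view of Theorem~\ref{t:main}(3), we may assume that \eqref{e:ND} fails. There are two cases.

Suppose first that $\inf a_j=0<\sup a_j$ for some $j$. Let $I_k\subset\Sigma$ be the closure of the range of $\Lambda_0+2ka_j$. It is an interval, since $X$ is connected. Choose points $x_i$ such that $a_j(x_i)\to0$ and $\Lambda_0(x_i)$ converges. The limit belongs to every $I_k$. Since $\min I_0=\Lambda_*$ and $\max I_k\to\infty$, we have $[\Lambda_*,K]\subset I_0\cup I_k$ for some $k$ depending on $K$. Hence $\Sigma=[\Lambda_*,\infty)$, and Proposition~\ref{p:modes} gives $\delta_p^-(K)\leq C_Kt^{2/3}$.

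Otherwise, each $a_j$ either vanishes identically or is bounded away from zero. Then $\mathbf B$ has constant rank, which is less than $d$ because \eqref{e:ND} fails. Again $\Sigma=[\Lambda_*,\infty)$. We get the same bound for $\delta^-_p(K)$ by using Proposition~\ref{p:modes} on $[\Lambda_*,\Lambda^*]$ and Proposition~\ref{p:WKB} above $\Lambda^*$.

In both cases $\Sigma$ is a half-line, so the bounds for $\delta_p^+(K)$ follow from Proposition~\ref{p:lower}. It remains to prove the three propositions, and it suffices to do so for large $p$.

\subsection{Proof of Proposition~\ref{p:lower}}
We start from the classical commutator estimate (cf. \cite{AHS}). On a normal coordinate ball centered at $x_\alpha$, choose an orthonormal frame $\{e_j\}$ with uniformly bounded derivatives. Let $\mathcal J$ be the compact convex set of real skew-symmetric $d\times d$ matrices of operator norm at most $1$. For $J\in\mathcal J$, put
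\[
b_J=\tfrac12\sum_{j,k}J_{jk}\mathbf B(e_j,e_k).
\]
The trace norm of $B_x$ is $2\tau(x)$, so
\begin{equation}\label{e:dual}
\tau(x)=\max_{J\in\mathcal J}b_J(x).
\end{equation}
The operators $D_j=-it\nabla_{e_j}$ satisfy $D_j^*=D_j+O(t)$ and
\[
[D_j,D_k]=i\mathbf B(e_j,e_k)-t^2R^E(e_j,e_k)-t^2\nabla_{[e_j,e_k]}.
\]
For $v$ compactly supported in the ball, integration by parts therefore gives
\[
\sum_{j,k}J_{jk}\langle D_kv,D_jv\rangle=i\langle b_Jv,v\rangle+O(t\|v\|_1^2).
\]
The left-hand side has modulus at most $\sum_j\|D_jv\|^2$. Hence
\begin{equation}\label{e:J}
\langle H_pv,v\rangle\geq\langle(b_J+V)v,v\rangle-Ct\|v\|_1^2,\qquad J\in\mathcal J.
\end{equation}

Put $\nu=2$ if $V$ is scalar, and $\nu=1$ otherwise. We claim that there is a single matrix $J\in\mathcal J$ such that
\begin{equation}\label{e:select}
b_J+V\geq\Lambda_*-C\rho^\nu\quad\text{on }B(x_\alpha,\rho).
\end{equation}
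For $\nu=1$, take a maximizer in \eqref{e:dual} at $x_\alpha$.

Now let $V$ be scalar. Denote by $\ell(Z,J)$ the first order Taylor polynomial at $0$ of $b_J+V$ in the normal coordinates $Z$. It differs from $b_J+V$ by $O(\rho^2)$ for $|Z|\leq\rho$, uniformly in $J$. It is real-valued and affine in each of $Z$ and $J$. By von Neumann's minimax theorem and \eqref{e:dual},
\[
\max_{J\in\mathcal J}\min_{|Z|\leq\rho}\ell(Z,J)=\min_{|Z|\leq\rho}\max_{J\in\mathcal J}\ell(Z,J)\geq\Lambda_*-C\rho^2.
\]
This proves \eqref{e:select}.

Let $u\in C_c^\infty(X,L^p\otimes E)$ be a unit section and let $\rho\geq t$. Then
\[
\sum_\alpha\|\chi_\alpha u\|_1^2\leq C\|u\|_1^2\leq C\langle H_pu,u\rangle+C'.
\]
Combining \eqref{e:IMS}, \eqref{e:J} and \eqref{e:select}, we obtain
\[
(1+Ct)\langle H_pu,u\rangle\geq\Lambda_*-C'(\rho^\nu+t^2\rho^{-2}+t).
\]
It remains to take $\rho=t^{2/3}$ if $\nu=1$, and $\rho=t^{1/2}$ if $\nu=2$. \qed

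\subsection{Proof of Proposition~\ref{p:modes}}
For $\mathbf k=0$ and locally constant rank, such approximate eigenfunctions were constructed in \cite[Theorem 2.2]{HM}. To obtain uniformity where the rank changes, we adapt both the widths and the gauge to the sizes of the numbers $a_j=a_j(x_0)$.

Use the normal coordinates at $x_0$ given by the basis \eqref{e:basis}. Put
\[
w_{2j-1}=w_{2j}=\max(a_j^{1/2},t^{1/3}),
\]
and $w_d=t^{1/3}$ if $d$ is odd. Then $C\geq w_1\geq\dots\geq w_d\geq t^{1/3}$.

Trivialize $L$ and $E$ by radial parallel transport. Then $\nabla^L=d-i\mathbf A$, where
\[
\mathbf A=\mathbf A^{(1)}+\mathbf A^{(2)}+O(|x|^3),\qquad
\mathbf A^{(1)}=\tfrac12\sum_ja_j(x^{2j-1}dx^{2j}-x^{2j}dx^{2j-1}),
\]
and $\mathbf A^{(2)}$ is a combination of monomials $x^kx^ldx^j$ with bounded coefficients. If $j<k$ and $j<l$, a change of gauge replaces this monomial by $-x^jd(x^kx^l)$. So we may assume that $\min(k,l)\leq j$ in every monomial of $\mathbf A^{(2)}$. For such indices,
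\begin{equation}\label{e:weights}
\frac{tw_j}{w_kw_l}\leq t^{2/3},\qquad \frac{t}{w_kw_l}\leq t^{1/3}.
\end{equation}

Pass to the variables $\zeta^j=w_jx^j/t$ (no summation), so that $|x|\leq t^{2/3}|\zeta|$. We have
\[
-it\nabla_{\partial_j}=w_j\tilde P_j-q_j+r_j,
\]
where $w_j\tilde P_j=-it\partial_j-t^{-1}A_j^{(1)}$ and $q_j=t^{-1}A_j^{(2)}$. The three terms have the following properties.
\begin{itemize}
\item $\tilde P_j$ is $-i\partial_{\zeta^j}$ plus a linear function of $\zeta$ with bounded coefficients.
\item By \eqref{e:weights}, $q_j$ and $w_jq_j$ are quadratic forms in $\zeta$ with coefficients $O(t^{1/3})$ and $O(t^{2/3})$, respectively.
\item The matrix function $r_j$, which comes from the cubic remainder and from $\nabla^E$, is $O(t(1+|\zeta|)^3)$ together with its first derivatives in $\zeta$.
\end{itemize}
In addition, $g^{jk}-\delta^{jk}$ and $V-V(x_0)$ are $O(t^{2/3}|\zeta|)$. It follows that
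\begin{equation}\label{e:aniso}
H_p=\sum_jw_j^2\tilde P_j^2+V(x_0)+t^{2/3}\mathcal R,
\end{equation}
where $\mathcal R$ is a second order operator in $\zeta$ whose coefficients are bounded by a fixed polynomial in $|\zeta|$.

Define $\Phi(\zeta)$ as a product of the following factors. In each coordinate plane with $a_j\geq t^{2/3}$, the operator $\tilde P_{2j-1}^2+\tilde P_{2j}^2$ is the Landau Hamiltonian with unit field. There we take a fixed Schwartz eigenfunction with eigenvalue $2k_j+1$. In each remaining variable we take a standard Gaussian. For those variables the squared weights equal $t^{2/3}$, and the corresponding terms $(2k_j+1)a_j$ are $O(t^{2/3})$. Only finitely many functions $\Phi$ occur.

Let $e$ be an eigenvector of $V(x_0)$ with eigenvalue $V_\mu(x_0)$, and let $\chi$ be a fixed cutoff equal to $1$ near $x=0$. The cutoff produces errors $O(t^\infty)$, since $|\zeta|\geq ct^{-2/3}$ wherever $\chi\neq1$. By \eqref{e:aniso}, the section $v=\chi\Phi e$ satisfies
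\[
\|(H_p-\Lambda_{\mathbf k,\mu}(x_0))v\|\leq Ct^{2/3}\|v\|,
\]
as required. \qed

\subsection{Proof of Proposition~\ref{p:WKB}}
We use a WKB construction along the kernel of $\mathbf B$. The multiplicity of $V_1$ is locally constant on a dense open set. Choose $x_0$ in this set, with $\Lambda_0(x_0)<\Lambda^*$ unless $\Lambda_0$ is constant. Near $x_0$, the function $\Lambda_0$ is smooth, and $V$ has a smooth unit eigenvector $e$ with eigenvalue $V_1$.

Since $\mathbf B$ is closed and has constant rank, its kernel is integrable. Let $N$ be a small piece of the leaf through $x_0$. On $N$, the equation
\[
|d\psi_\lambda|^2=\lambda-\Lambda_0
\]
has real solutions which are bounded in $C^\infty$ uniformly for $\lambda\in[\Lambda^*,K]$. Indeed, if $\Lambda_0$ is constant, take $(\lambda-\Lambda_0)^{1/2}$ times the signed distance to a hypersurface of $N$ through $x_0$. Otherwise, take the signed distance in the metric $(\lambda-\Lambda_0)g|_N$.

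Let $(y,z)$ be Fermi coordinates around $N=\{z=0\}$; if $\mathbf B=0$, there are no variables $z$. Then $\mathbf B=\frac12b_{jk}(y)dz^j\wedge dz^k+O(|z|)$ with $b(y)$ invertible. The bundle $L|_N$ is flat. Extending a flat frame by parallel transport along the normal rays, we get $\mathbf A=\frac12b_{jk}(y)z^jdz^k+O(|z|^2)$. In the variables $y$ and $Z=z/t$,
\begin{multline*}
e^{-i\psi_\lambda(y)/t}H_pe^{i\psi_\lambda(y)/t}\\
=|d\psi_\lambda|^2+\sum_k\big(-i\partial_{Z^k}-\tfrac12b_{jk}(y)Z^j\big)^2+V(y,0)+t\mathcal R,
\end{multline*}
where $\mathcal R$ is a differential operator in $(y,Z)$ whose coefficients are bounded by a fixed polynomial in $|Z|$.

The function $\Psi(y,Z)=\exp(-\frac14\langle|b(y)|Z,Z\rangle)$ is smooth in $y$. It is an eigenfunction of the sum over $k$, with eigenvalue $\tau(y)$. Let $\chi(y,z)$ be a fixed non-zero cutoff which equals $1$ near $x_0$ and is independent of $z$ for small $z$. Then $v=\chi e^{i\psi_\lambda/t}\Psi(y,z/t)e(y)$ satisfies $\|(H_p-\lambda)v\|\leq C_Kt\|v\|$. \qed

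\section{Examples}\label{s:ex}
This section contains the proof of Theorem~\ref{t:sharp}, one part in each subsection. The bundle $E$ and its connection are always trivial. We put $\ell=\sqrt{2\pi}$ and
\[
\mathsf M(z)=\begin{pmatrix}0&\bar z\\ z&0\end{pmatrix},\qquad z\in\CC.
\]
The eigenvalues of this matrix are $\pm|z|$.

\subsection{A resonant field}
This example is a magnetic version of the classical $2:1$ Fermi resonance. On $X=(\RR/\ell\ZZ)^4$, take $V=0$ and
\begin{gather*}
\mathbf B=2\,dx^1\wedge dx^2+dx^3\wedge dx^4,\\
g=(dx^1)^2+(dx^2)^2+e^{2f}(dx^3)^2+e^{-2f}(dx^4)^2,
\end{gather*}
where $f=\ell^{-1}\sin(\ell x^1)$. The periods of $\mathbf B$ lie in $2\pi\ZZ$, so the bundle $L$ exists. We have $a_1\equiv2$ and $a_2\equiv1$. Thus the levels are $3+4k_1+2k_2$, and $\Sigma=\{3,5,7,\dots\}$.

Here $G=\operatorname{diag}(4,4,e^{2f},e^{-2f})$. Let $b_j=(s_j+\partial_{s_j})/\sqrt2$ be the annihilation operators. At the origin, \eqref{e:h1} gives
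\[
h_1(0)=2R^1\big((R^3)^2-(R^4)^2\big)=(b_1+b_1^*)(b_2^2+b_2^{*2}).
\]
By Lemma~\ref{l:comm}, $h_1(0)$ and $\mathcal C_0$ have the same compression to each eigenspace of $\mathcal H_0$. For $m\geq1$, the Hermite functions with $\mathbf k=(m,2m)$ and $\mathbf k=(m-1,2m+2)$ both have eigenvalue $\beta=3+8m$. The matrix element of $h_1(0)$ between them is
\[
\sqrt{m(2m+1)(2m+2)}\geq2m^{3/2}.
\]
By Corollary~\ref{c:edge}, $\liminf_{p\to\infty}p^{1/2}\delta_p^+(4+8m)\geq2m^{3/2}$. This proves (1).

\subsection{A conical crossing}
On the flat torus $(\RR/\ell\ZZ)^2$, take $\mathbf B=dx^1\wedge dx^2$ and $V=\mathsf M(f)$, where $f=\frac14(\sin\ell x^1+i\sin\ell x^2)$. Then $\Sigma\supset[\frac34,\frac54]$.

We have $H_p-1=D^*D+V$ with $D=-it(\nabla_1+i\nabla_2)$. The spectrum of $D^*D$ is $2\ZZ_+$, so $\|D^*Du\|^2\geq2\|Du\|^2$. Since $|f|\leq\frac12$ and $[D,V]=O(t)$, we get
\begin{align*}
\|(H_p-1)u\|^2&=\|D^*Du\|^2+2\operatorname{Re}\langle Du,DVu\rangle+\|fu\|^2\\
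&\geq\|Du\|^2-Ct\|Du\|\|u\|+\|fu\|^2\geq\|fu\|^2-C't^2\|u\|^2.
\end{align*}
Let $\mathcal E$ be the spectral subspace of $H_p$ for $[1-t,1+t]$. Every $u\in\mathcal E$ satisfies $\|fu\|\leq Ct\|u\|$. So at least half of its mass lies in the discs of radius $C_1t$ around the four zeros of $f$.

Rescale these discs by $t^{-1}$, using a radial gauge on each. By \eqref{e:sob}, restriction embeds $\mathcal E$ into a space of functions on four fixed discs on which the $H^1$-norm is at most a fixed multiple of the $L^2$-norm. By Rellich's theorem, $\dim\mathcal E$ is bounded in $p$. Hence some point of $[1-t,1+t]\subset\Sigma$ is at distance at least $ct$ from $\sigma(H_p)$. This proves (2).

\subsection{A degenerate field without potential}
In this example and the next, $T_z$ is a flat $2$-torus containing the disc $\{|z|<\frac13\}\subset\CC$. We fix smooth functions $\chi,\chi_1$ supported in this disc, with $0\leq\chi\leq1$, $\chi=1$ near $0$, and $\chi_1=1$ near $\operatorname{supp}\chi$. We will use the following observation: for the field $\sum_adQ_a(z)\wedge dy^a$ and the flat metric, the non-zero $a_j$ are the non-zero singular values of the Jacobian of $Q$.

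Let $X=T_z\times T_y\times T_w$, where $T_y$ and $T_w$ are flat $2$-tori and $T_w$ has area $2\pi$. Put $f=1-6\chi|z|^2>0$ and
\[
g=|dz|^2+|dy|^2+f^{-1}|dw|^2.
\]
Let $L$ be the tensor product of a line bundle on $T_w$ with field $dw^1\wedge dw^2$ and the trivial bundle with potential
\[
\mathbf A=\chi_1\big(\operatorname{Re}(z^3)\,dy^1+\operatorname{Im}(z^3)\,dy^2\big).
\]
Take $V=0$. On $\operatorname{supp}\chi$, the numbers $a_j$ are $f$, $3|z|^2$, $3|z|^2$ in some order. Elsewhere, one of them equals $1$. So $\tau\geq1$ with equality at $z=0$, and $\Lambda_*=1$.

Let $\vartheta_p$ be a ground state on $T_w$, so that $\|\nabla\vartheta_p\|^2=p\|\vartheta_p\|^2$. For $\psi\in C_c^\infty(\CC)$ with $\|\psi\|=1$, put $u=\psi(p^{1/4}z)\vartheta_p(w)$. Then
\[
p^{1/2}\,\frac{\langle(H_p-1)u,u\rangle}{\|u\|^2}\longrightarrow
\int_\CC\Big(|\nabla\psi|^2+(|\zeta|^6-6|\zeta|^2)|\psi|^2\Big)d\zeta,
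\]
where $d\zeta$ is the Lebesgue measure. The function $\psi_0=e^{-|\zeta|^4/4}$ satisfies
\[
(-\partial_1^2-\partial_2^2+|\zeta|^6-6|\zeta|^2)\psi_0=-2|\zeta|^2\psi_0.
\]
So the limit is negative when $\psi$ is a normalized cutoff of $\psi_0$ to a large disc. This proves (3).

\subsection{A degenerate field with a matrix potential}
Let $r_0$ be a large constant and $\kappa=2r_0^{-3}$. On the flat torus $X=T_z\times(\RR/2\pi\ZZ)^3$, take the trivial bundle $L$ and
\begin{gather*}
\mathbf A=\tfrac12\chi_1\big(\kappa\operatorname{Re}(z^2)\,dy^1+\kappa\operatorname{Im}(z^2)\,dy^2+|z|^2dy^3\big),\\
V=(1+\kappa)\chi\,\mathsf M(z).
\end{gather*}
On $\operatorname{supp}\chi$, we have $a_1=\sqrt{1+\kappa^2}\,|z|$ and $a_2=\kappa|z|$. Hence $\tau+V_1\geq0$ on $X$ with equality at $z=0$, and $\Lambda_*=0$.

Choose integers $k_p$ with $p^{-1/3}k_p\to r_0^2/2$. For $\psi\in C_c^\infty(\CC,\CC^2)$, put $u=e^{ik_py^3}\psi(p^{1/3}z)$. Write $\zeta=\varrho e^{i\alpha}$ and $W(\varrho)=(\varrho^2-r_0^2)/2$. Then $p^{1/3}\langle H_pu,u\rangle/\|u\|^2$ tends to $\mathfrak q(\psi)/\|\psi\|^2$, where
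\[
\mathfrak q(\psi)=\int_\CC\Big(|\nabla\psi|^2+\big(W^2+\tfrac14\kappa^2\varrho^4\big)|\psi|^2+(1+\kappa)\langle\mathsf M(\zeta)\psi,\psi\rangle\Big)d\zeta.
\]
Take $\psi=(4\pi\varrho)^{-1/2}w(\varrho)\,(1,-e^{i\alpha})$ with a real $w\in C_c^\infty(0,\infty)$. Then $\mathsf M(\zeta)\psi=-\varrho\psi$. Integrating by parts and using $W'=\varrho$, we get
\begin{align*}
\mathfrak q(\psi)&=\int_0^\infty\Big(w'^2+\Big(\frac1{4\varrho^2}+W^2+\frac{\kappa^2\varrho^4}4-(1+\kappa)\varrho\Big)w^2\Big)d\varrho\\
&=\int_0^\infty(w'+Ww)^2d\varrho+\int_0^\infty\Big(\frac1{4\varrho^2}+\frac{\kappa^2\varrho^4}4-\kappa\varrho\Big)w^2d\varrho.
\end{align*}
Fix $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put
\[
w(\varrho)=\chi_0(\varrho-r_0)\exp\big(-\tfrac16(\varrho-r_0)^2(\varrho+2r_0)\big).
\]
The exponential factor is annihilated by $\partial_\varrho+W$, so the first integral is $O(e^{-cr_0})$. On the support of $w$, the bracket in the second integral equals $r_0^{-2}(-\frac34+o(1))$ as $r_0\to\infty$. Also $\int w^2d\varrho\geq cr_0^{-1/2}$. Therefore $\mathfrak q(\psi)<0$ for large $r_0$. This proves (4).

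\subsection{Montgomery's example}
On the flat torus $(\RR/2\pi\ZZ)^2$, take $\mathbf A=\sin x^1\,dx^2$ and $V=0$, so that $\Lambda_*=0$. When the field on a closed surface vanishes exactly to first order along its zero set, the lowest eigenvalue of $\Delta^{L^p}$ is at least $cp^{2/3}$ for large $p$ \cite{Mon,HM}. This gives (5) and completes the proof of Theorem~\ref{t:sharp}.

\end{document}
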